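# Strong Mal'cev nilpotency and aperiodic inverse semigroups: rank, Mal'cev products and membership

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almeida, Kufleitner and Shahzamanian proved that the pseudovariety SMN of strongly Mal'cev nilpotent semigroups has infinite rank. We prove that every pseudovariety in an explicit interval [Tr, SMN] has infinite rank, and that the lower endpoint is best possible. We answer their open problem on J ⓜ G_nil by showing that, for every proper pseudovariety of groups H, the inclusion SMN ⊆ V ⓜ H forces SMN ⊆ V. We also give an irredundant basis of κ-identities for SMN within BG_nil. Finally, we show that membership in the pseudovariety generated by the aperiodic inverse semigroups, which lies in our interval, is decidable and PSPACE-complete.

## 1. Introduction

Maps act on the right. We use the following pseudovarieties of finite semigroups:

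- A, J and ECom: aperiodic semigroups, $\mathcal J$-trivial semigroups, and semigroups with commuting idempotents;
- G and G_nil: groups and nilpotent groups;
- BG_nil: block groups whose subgroups are nilpotent;
- AI: the pseudovariety generated by the finite aperiodic inverse semigroups.

For $t\ge2$, with indices $i$ modulo $t$, put
$$\lambda_{0,i}=x_i,\qquad \lambda_{n+1,i}=\lambda_{n,i}\,z_{n+1}\,\lambda_{n,i+1}\,z_{n+1}\cdots z_{n+1}\,\lambda_{n,i+t-1}.$$
A finite semigroup $S$ belongs to SMN if, for some $n$, the value of $\lambda_{n,i}$ is independent of $i$ for all $t$, all $x_i\in S$ and all $z_j\in S^1$. Using only $t=2$ defines the pseudovariety MN of Mal'cev nilpotent semigroups. One has SMN ⊆ MN ⊆ BG_nil [AKS].

A pseudovariety has *rank at most $k$* if it contains every finite semigroup whose $k$-generated subsemigroups it contains. Finitely based pseudovarieties have finite rank.

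### Previously known results

1. MN is finitely based [AS, §3], whereas SMN has infinite rank [AKS, Theorem 5.2].
2. MN and J ⓜ G_nil are incomparable [AKS, Theorem 7.5]. Open Problem 7.4 of [AKS] asks whether some member of SMN lies outside J ⓜ G_nil. Higgins and Margolis [HM] proved that A ∩ ECom ⊄ DA ⓜ H for every pseudovariety of groups H ≠ G; see also the survey [Al].
3. Within BG_nil, one κ-identity defines MN [AKS, Theorem 6.2]. The known basis of SMN uses infinite iterations of substitutions [AKS, Theorem 5.1].
4. The finite inverse semigroups generate ECom [Ash]. The aperiodic analogue fails: AI ⊊ A ∩ ECom [HM]. Moreover AI ⊊ A ∩ ECom ∩ SMN [AKS, §5]. To my knowledge, no decision procedure for AI was known.

### New results

Section 2 defines a semigroup $\Sigma(\mathbb Z)$ of partial translations. Let Tr be the pseudovariety generated by its finite subsemigroups.

**Theorem A.** *The pseudovariety* Tr *is locally finite and contained in* AI. *For every pseudovariety* V ⊆ SMN, *the following are equivalent:*

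1. Tr ⊆ V;
2. *every pseudovariety between* V *and* SMN *has infinite rank;*
3. *no pseudovariety between* V *and* SMN *is finitely based.*

This extends the infinite rank theorem of [AKS] to the largest possible interval with top SMN. For example, AI, A ∩ SMN and AI ∨ J ∨ G_nil all have infinite rank.

**Theorem B.** *Let* H ≠ G *be a pseudovariety of groups and* V *any pseudovariety of semigroups. Then* SMN ⊆ V ⓜ H *if and only if* SMN ⊆ V. *The same holds with* A ∩ ECom ∩ SMN *in place of* SMN. *If* H *is also nontrivial, then* SMN *and* J ⓜ H *are incomparable.*

The case V = J, H = G_nil answers the open problem of [AKS] affirmatively.

For a prime $p$, take variables $y_i,z_i$ $(i\in\mathbb Z/p)$. Fixing any order of the factors, put
$$c_{ij}=y_0z_i\,y_iz_{j-i}\,y_jz_{-j},\qquad E_p=\Bigl(\prod_{i,j}c_{ij}^{\,\omega}\Bigr)^{\omega}.$$

**Theorem C.** *Within* BG_nil, *the identities $(E_p\,y_0z_1)^\omega=E_p$, one for each prime $p$, define* SMN. *None of them can be omitted.*

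**Theorem D.** *Membership in* AI *is decidable. For semigroups given by multiplication tables it is PSPACE-complete.*

Our examples build on the construction of [HM], which is also used in [AKS]. Nonfinite basis results for order-preserving maps were obtained earlier in [RV]. The proof of Theorem D uses Ash's theorem, Stallings foldings [St], and the aperiodic inverse automata of [BMMW].

## 2. Patterns

Let $J$ be a regular $\mathcal J$-class of a finite block group $S$, and let $\Lambda_J$ be its set of $\mathcal L$-classes. Put $L_x\cdot s=L_{xs}$ whenever $x,xs\in J$. By Rees's theorem, this is an action by partial injections, and every map between two one-point subsets of $\Lambda_J$ is induced by an element of $J$.

For $t\ge2$, a *$t$-pattern* consists of $\alpha_i,\beta_i\in\Lambda_J$ and $v_j\in S$, indexed by $\mathbb Z/t$, such that the $\alpha_i$ are distinct and
$$\beta_iv_j=\alpha_{i+j}\quad\text{for all }i,j.$$
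The $\beta_i$ are then distinct as well. We use the following known criterion.

**Lemma 1** ([AKS, Theorem 3.1 and Lemma 3.7]). *A finite semigroup lies in* SMN *if and only if it lies in* BG_nil *and has no $t$-pattern for any $t\ge2$.*

Restricting indices to a subgroup shows that it suffices to exclude prime $t$. If $s$ acts on $\Lambda_J$ with a cycle of length $t\ge2$ through $\gamma$, then $\alpha_i=\beta_i=\gamma s^i$ and $v_j=s^j$ $(1\le j\le t)$ form a pattern. So no such cycle occurs in a member of SMN.

Let $B$ be a set of partial injections of a set $X$, and let $X'$ be a disjoint copy of $X$. Define $S(X,B)$ to consist of the following partial injections of $X\cup X'$:

- the empty map $0$;
- all rank-one maps $[x,y]:x\mapsto y$;
- the maps $b':x\mapsto(xb)'$ for $b\in B$, whose domains lie in $X$.

Every product of two of these has rank at most one, so they form a semigroup.

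For a nontrivial group $C$ and $D\subseteq C$, let $\Sigma(C,D)$ be this semigroup with $X=C$ and $B$ the set of right translations by elements of $D$. Write $w_d$ for the map $x\mapsto(xd)'$. Put $\Sigma(C)=\Sigma(C,C)$ and $\Sigma_p=\Sigma(\mathbb Z/p)$. The $\Sigma_p$ are the semigroups used in [AKS, Theorem 5.2].

For finite $C$, the semigroup $\Sigma(C,D)$ lies in A ∩ ECom ⊆ BG_nil. Its only nonzero regular $\mathcal J$-class consists of the rank-one maps. The corresponding action is the given one on $C\cup C'$, and no element acts with a cycle of length greater than one.

**Lemma 2.** *For finite $C$ and prime $p$, the semigroup $\Sigma(C,D)$ has a $p$-pattern if and only if $D$ contains a coset of a subgroup of order $p$.*

*Proof.* In a pattern, each $v_j$ has rank at least two. Hence $v_j=w_{d_j}$, $\beta_i\in C$ and $\alpha_i=a_i'$, with $\beta_id_j=a_{i+j}$. The element $h=d_0^{-1}d_1$ satisfies $a_ih=a_{i+1}$, so it has order $p$. Also $d_j=\beta_0^{-1}a_0h^j=d_0h^j$.

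Conversely, if $d\langle h\rangle\subseteq D$ with $h$ of order $p$, take $\beta_i=h^id^{-1}$, $\alpha_i=(h^i)'$ and $v_j=w_{dh^j}$. ∎

**Lemma 3.** *A pseudovariety* W ⊆ BG_nil *is contained in* SMN *if and only if it contains no $\Sigma_p$ with $p$ prime.*

*Proof.* Lemmas 1 and 2 give $\Sigma_p\notin$ SMN. For the converse, let $S\in$ W have a $p$-pattern in $J$. We show that $\Sigma_p$ divides $S\times S$.

Choose $f,g,u_{ij}\in J$ acting as $[\alpha_0,\alpha_1]$, $[\alpha_1,\alpha_0]$ and $[\alpha_i,\beta_j]$, respectively. In $\Lambda_J\times\Lambda_J$, identify $(\beta_i,\alpha_0)$ with $i$ and $(\alpha_i,\alpha_1)$ with $i'$. On these $2p$ points, $(v_j,f)$ acts as $w_j$ and $(u_{ij},g)$ acts as $[i',j]$. These maps generate $\Sigma_p$. ∎

## 3. Proof of Theorem A

**Lemma 4.**

(a) *Every finite subsemigroup of $\Sigma(\mathbb Z)$ embeds in $\Sigma_p$ for all sufficiently large primes $p$.*

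(b) *If $p>16^k$ is prime, every $k$-generated subsemigroup of $\Sigma_p$ embeds in $\Sigma(\mathbb Z)$.*

(c) Tr *is locally finite.*

*Proof.* Let $C$ be a nontrivial abelian group, and consider a $k$-tuple in $\Sigma(C)$. Its *shape* records which entries are $0$, which are of the form $w_c$, which have rank one, and which endpoints of the latter are primed. The remaining data form a *parameter vector* $a\in C^m$ with $m\le2k$. A *short relation* is an equation $\sum n_ia_i=0$ with $n_i\in\mathbb Z$ and $\sum|n_i|\le4$.

Consider a product of entries other than a single $w_c$. It is zero if it contains $0$, two adjacent factors of the form $w_c$, or a mismatch between primed and unprimed endpoints. Otherwise it is nonzero exactly when certain equations $a_i=a_j$ or $a_i+a_l=a_j$ hold, one for each pair of successive rank-one factors. In that case it has rank one. Its endpoints have the form $a_i$ or $a_i\pm a_l$, and the shape determines which are primed.

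Thus the tuple generates a finite semigroup, and its shape and short relations determine which products are equal. For each $k$ there are finitely many possibilities. Hence the $k$-generated free semigroup of the variety generated by $\Sigma(\mathbb Z)$ is finite, which proves (c).

Reduction modulo a prime $p>4\max|a_i|$ does not change the short relations of $a\in\mathbb Z^m$. This proves (a).

For (b) we use the standard rectification argument (compare [BLR]). Let $a\in(\mathbb Z/p)^m$. Represent residues in $[0,p)$, and divide this interval into four equal half-open parts. Since $p>4^m$, there are distinct $r,s\in\mathbb Z/p$ such that $ra_i$ and $sa_i$ lie in the same part for every $i$. So there are integers $b_i\equiv(r-s)a_i$ with $|b_i|<p/4$. If $\sum|n_i|\le4$, then $|\sum n_ib_i|<p$. Therefore $\sum n_ib_i=0$ in $\mathbb Z$ exactly when $\sum n_ia_i=0$ in $\mathbb Z/p$. ∎

*Proof of Theorem A.* Order $\mathbb Z$ and $\mathbb Z'$ naturally, and put $\mathbb Z$ before $\mathbb Z'$. Every element of $\Sigma(\mathbb Z)$ preserves this order. A finite subsemigroup $T$ acts faithfully on a finite invariant set $YT^1$, where $Y$ is any finite set on which the elements of $T$ differ. The order-preserving partial injections of a finite linearly ordered set form an aperiodic inverse monoid. Hence Tr ⊆ AI.

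(1)⇒(2). Suppose W ⊇ Tr has rank at most $k$. By Lemma 4(b), it contains $\Sigma_p$ for every prime $p>16^k$. So W ⊄ SMN.

(2)⇒(3) is immediate.

(3)⇒(1). Suppose a finite subsemigroup $T$ of $\Sigma(\mathbb Z)$ is not in V. Choose $p_0$ such that $T$ embeds in $\Sigma_p$ for all primes $p>p_0$. None of the finitely many semigroups $T$ and $\Sigma_p$ $(p\le p_0)$ lies in V. By Reiterman's theorem [Re], each fails some pseudoidentity valid in V.

Add these pseudoidentities to a finite basis of MN. The resulting finitely based pseudovariety contains V, lies in BG_nil, and contains no $\Sigma_p$. By Lemma 3 it lies in SMN, contrary to (3). ∎

## 4. Proof of Theorem B

A *relational morphism* from $S$ to a finite group $K$ is a subsemigroup $R\le S\times K$ projecting onto $S$. Recall that $S\in$ V ⓜ H exactly when there is such an $R$ with $K\in$ H and $\{s:(s,1)\in R\}\in$ V.

**Proposition 5.** *Let* H ≠ G *and $T\in$* SMN. *There is $S\in$* SMN *such that $T$ embeds in $\{s:(s,1)\in R\}$ for every relational morphism $R$ from $S$ to a group in* H. *If $T\in$* A ∩ ECom, *then so is $S$.*

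*Proof.* **Construction.** Take a finite group $C_0=\langle g_1,\dots,g_r\rangle\notin$ H and a basis $\varepsilon_1,\dots,\varepsilon_r$ of $\mathbb F_3^r$. In $C_0\times\mathbb F_3^r$, put
$$D=\{1,(g_1,\varepsilon_1),\dots,(g_r,\varepsilon_r)\},\qquad C=\langle D\rangle.$$
Then $C\notin$ H, since $C$ maps onto $C_0$. The set $D$ projects injectively onto an affinely independent subset of $\mathbb F_3^r$, so it contains no coset of a nontrivial subgroup. By Lemmas 1 and 2, $\Sigma(C,D)\in$ SMN.

Put $M=T^1$. Then $M\in$ SMN, because the values $\lambda_{1,i}$ either all equal $1$ or all lie in $T$.

Adjoin a new zero to $M$. Let $S$ consist of all matrices over $M\cup\{0\}$, indexed by $C\cup C'$, whose support is the graph of an element of $\Sigma(C,D)$. This is a semigroup, and taking supports is a homomorphism. Write $[x,m,y]$ for the matrix whose only nonzero entry is $m$, in position $(x,y)$. Each nonzero subgroup of $S$ lies in one of the copies $\{[x,m,x]:m\in M\}$ of $M$, and distinct copies multiply to zero. This gives the last assertion of the proposition.

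**The semigroup $S$ lies in SMN.** Choose $n\ge1$ witnessing strong nilpotency of both $\Sigma(C,D)$ and $M$. In any evaluation in $S$, the $\lambda_{n,i}$ have the same support, of rank at most one. If they are nonzero, write $\lambda_{n,i}=[x,m_i,y]$.

Regard the identity of $S^1$ as the identity matrix. If one of $z_{n+1},\dots,z_{2n}$ has zero $(y,x)$-entry, all $\lambda_{2n,i}$ vanish. Otherwise $\lambda_{2n,i}=[x,m_i^*,y]$, where $m_i^*$ is the value of $\lambda_{n,i}$ in $M$ at the $m_j$ and these entries. This value is independent of $i$.

**Relational morphisms.** Let $R\le S\times K$ be a relational morphism with $K\in$ H. Put
$$K_{xy}=\{k:([x,1,y],k)\in R\}.$$
These sets are nonempty and satisfy $K_{xy}K_{yz}\subseteq K_{xz}$. So each $K_{xx}$ is a subgroup. Also $K_{xy}^{-1}=K_{yx}$, since $k^{-1}=l(kl)^{-1}$ for $k\in K_{xy}$ and $l\in K_{yx}$. Multiplying by $([x,1,x],1)$ shows:

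(∗) If $(s,k)\in R$ and $s$ has entry $m\in M$ at $(x,y)$, then $([x,m,y],k)\in R$.

For $d\in D$, choose $k_d$ related to the matrix with support $w_d$ and all nonzero entries $1$. By (∗), $k_dk_1^{-1}\in K_{x,xd}$ for every $x\in C$.

Let $F$ be the free group on $D$. Define $\pi:F\to C$ by $d\mapsto d$, and $\theta:F\to K$ by $d\mapsto k_dk_1^{-1}$. Then $\theta(u)\in K_{x,x\pi(u)}$ for all $u\in F$ and $x\in C$. Since $C\notin$ H, we have $\ker\theta\not\subseteq\ker\pi$. Hence $1\in K_{xy}$ for some distinct $x,y\in C$, and consequently $K_{xx}=K_{yy}$.

Given $m\in M$, take the matrix with support $w_1$, entry $m$ at $(x,x')$, and all other nonzero entries $1$. Let $k$ be related to it, and put $l=kk_1^{-1}$. Applying (∗) to row $y$ gives $l\in K_{yy}=K_{xx}$. Applying it to row $x$ gives $([x,m,x],l)\in R$. Multiplying by $([x,1,x],l^{-1})$, we get $([x,m,x],1)\in R$. So $m\mapsto[x,m,x]$ is the required embedding. ∎

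Since V ⊆ V ⓜ H, Proposition 5 gives both equivalences in Theorem B. As SMN ⊄ J, it follows that SMN ⊄ J ⓜ H.

If H is nontrivial, it contains $(\mathbb Z/p)^2$ for some prime $p$. Put $\nu(x)=(x,0)$ and $\nu(x')=(x,1)$ for $x\in\mathbb Z/p$. Then
$$\{(s,k):\nu(qs)=\nu(q)+k\text{ for all }q\in\operatorname{dom}s\}$$
is a relational morphism from $\Sigma_p$ to $(\mathbb Z/p)^2$. Only partial identities are related to $0$. Thus $\Sigma_p$ lies in J ⓜ H but not in SMN. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Let $S$ be a finite block group with no $p$-pattern, in which no element acts on any $\Lambda_J$ with a cycle of length greater than one. We show that $S$ satisfies the identity for $p$.

Evaluate the variables in $S$. Let $e$ be the value of $E_p$, and put $\alpha=L_e$. Idempotents act as partial identities and $\alpha e=\alpha$, so every $c_{ij}^\omega$ fixes $\alpha$. By the assumption on cycles, every $c_{ij}$ fixes $\alpha$.

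Put $\alpha_i=\alpha y_0z_i$ and $\beta_i=\alpha_iy_i$. Since $c_{00}=(y_0z_0)^3$, the same assumption gives $\alpha_0=\alpha$. The equations $\alpha c_{0j}=\alpha=\alpha c_{ij}$ now read
$$\alpha_j\,y_jz_{-j}=\alpha=(\beta_iz_{j-i})\,y_jz_{-j}.$$
By injectivity, $\beta_iz_{j-i}=\alpha_j$ for all $i,j$.

The partial injection $z_0^{-1}z_1$ sends $\alpha_i$ to $\alpha_{i+1}$. As $p$ is prime, the $\alpha_i$ are distinct or all equal. There is no $p$-pattern, so they are equal. Thus $ey_0z_1\in L_e$. By stability, $ey_0z_1$ lies in the $\mathcal H$-class of $e$, and so $(ey_0z_1)^\omega=e$.

It follows that SMN satisfies all the identities. By Lemma 2, it also follows that $\Sigma_q$ satisfies the identity for $p$ whenever $q\ne p$ is prime.

In $\Sigma_p$, take $y_i=[i',i]$ and $z_j=w_j$. Every $c_{ij}$ equals $[0',0']$. Hence $E_p=[0',0']$, whereas $(E_py_0z_1)^\omega=[0',1']^\omega=0$. So $\Sigma_p$ fails exactly the identity for $p$. Lemma 3 now shows that the identities define SMN within BG_nil, and the $\Sigma_p$ show that each is needed. ∎

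## 6. Proof of Theorem D

A semigroup $S$ lies in AI exactly when $S^1$ does, and AI ⊆ A ∩ ECom. So fix a finite aperiodic monoid $M$ with commuting idempotents. Use $\Omega=M$ as an alphabet, and let $\varphi:\Omega^*\to M$ be evaluation. We need two standard facts.

First, every submonoid $N$ of $M$ has a zero, namely $\prod_{x\in N}x^\omega$. Indeed, the factors commute and $xx^\omega=x^\omega x=x^\omega$.

Second, let $f$ be idempotent. Then $M$ acts by partial injections on the $\mathcal R$-class $R_f$, by $r\cdot a=ra$ when $ra\in R_f$. To see this, suppose $r,re\in R_f$ with $e$ idempotent, and let $r'$ be an inverse of $r$. Then $re=rer'r$ is $\mathcal L$-equivalent to $r$ by stability, so $re=r$. Now suppose $r,s\in R_f$ and $ra=sa\in R_f$. Choose $b$ with $rab=r$. Then $r=s(ab)^\omega=s$.

### 6.1 Chains and their values

Graphs are finite, and their edges are triples $(p,a,q)$ with $a\in\Omega$. Morphisms preserve labels. Paths are directed and may be empty. The *value* of a path is the image of its label under $\varphi$.

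A graph is *injective* if every letter acts as a partial injection on its vertices. It is *pure* if, in addition, no word over $\Omega\cup\Omega^{-1}$ acts with a cycle of length greater than one. Equivalently, the letters generate an aperiodic inverse monoid.

Every graph $\Gamma$ has a pure quotient $\Gamma^\flat$ through which all its morphisms to pure graphs factor. To obtain it, repeat the following steps, each of which is forced in any pure image:

- if the graph is not injective, identify two vertices witnessing this (a *folding*);
- otherwise, identify two distinct vertices on a cycle of some word.

A *chain* is a graph with distinguished vertices $\iota,\tau$ such that some path from $\iota$ to $\tau$ uses every vertex and edge. Quotients of chains are chains. The strong components of a chain are linearly ordered. Consecutive components are joined by exactly one edge, called a *bridge*, and there are no other edges between components.

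Write $p\preceq q$ if there is a path from $p$ to $q$. In that case the vertices $r$ with $p\preceq r\preceq q$ induce a chain $\Gamma[p,q]$ with endpoints $p,q$. A *segment* is the subchain on some consecutive components, with endpoints the first and last of its vertices on a path from $\iota$ to $\tau$.

Every path from $\iota$ to $\tau$ crosses each bridge exactly once, and morphisms preserve closed paths. Therefore:

(†) Under a quotient map of chains, each bridge of the image has exactly one preimage edge, and that edge is a bridge.

For a vertex $p$, let $e_p$ be the zero of the monoid of values of closed paths at $p$. For a path $p=p_0\xrightarrow{a_1}p_1\to\cdots\xrightarrow{a_n}p_n=q$ in a chain, put
$$\langle p,q\rangle=e_{p_0}a_1e_{p_1}\cdots a_ne_{p_n}.$$
This element is itself the value of a path from $p$ to $q$.

**Lemma 6.** *The element $\langle p,q\rangle$ does not depend on the path. If $p,q$ lie in one component and $x$ is the value of any path from $p$ to $q$, then $\langle p,q\rangle=e_px=xe_q$, and this element is regular.*

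*Proof.* Let $p,q$ lie in one component, and let $z$ be the value of a path from $q$ to $p$. Since $xe_qz$ is the value of a closed path at $p$,
$$e_px=e_p(xe_qz)x=e_pxe_q.$$
Dually, $xe_q=e_pxe_q$. If $y$ is the value of another path from $p$ to $q$, then $e_pxe_q=e_pxzye_q=e_pye_q$. Also $(e_px)z(e_px)=e_px$. This proves the assertions within a component. In general, all paths from $p$ to $q$ cross the same bridges in the same order. ∎

Define $\operatorname{val}\Gamma=\langle\iota,\tau\rangle$. Clearly $\langle p,q\rangle\langle q,r\rangle=\langle p,r\rangle$. For a segment $\Theta$ we have
$$\operatorname{val}\Gamma=Y\,(\operatorname{val}\Theta)\,Z,\tag{1}$$
where $Y$ and $Z$ come from the components and bridges before and after $\Theta$. They do not change if $\Theta$ is replaced by a quotient.

**Lemma 7.** *Let $M$ act by partial injections on a finite set $Q$, viewed as a graph, and let $x,y\in Q$. Then $x\cdot\operatorname{val}\Gamma=y$ if and only if some morphism $\Gamma\to Q$ sends $\iota$ to $x$ and $\tau$ to $y$.*

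*Proof.* Such a morphism gives $x\cdot\operatorname{val}\Gamma=y$, because $\operatorname{val}\Gamma$ is the value of a path from $\iota$ to $\tau$.

Conversely, send $p$ to $x\cdot\langle\iota,p\rangle$. This is defined because $\langle\iota,p\rangle$ is a left factor of $\operatorname{val}\Gamma$. For an edge $(p,a,q)$ we have $\langle\iota,q\rangle=\langle\iota,p\rangle ae_q$. Idempotents act as partial identities, so this map is the required morphism. ∎

**Lemma 8.** *Let $p\preceq q$, and let $\Gamma'$ be obtained from the chain $\Gamma$ by identifying $p$ and $q$. Then*
$$\operatorname{val}\Gamma'=\langle\iota,p\rangle\,\langle p,q\rangle^\omega\,\langle q,\tau\rangle,$$
*where the brackets are computed in $\Gamma$.*

*Proof.* Let $o$ be the merged vertex, and put $f=\langle p,q\rangle^\omega$. Since $f\langle p,q\rangle=f$, Lemma 7 gives a morphism $\Gamma[p,q]\to R_f$ sending both $p$ and $q$ to $f$. It factors through the image of $\Gamma[p,q]$ in $\Gamma'$, which is the component of $o$. Hence $fe_o=f$. But $f$ is the value of a closed path at $o$, so $fe_o=e_o$. Thus $e_o=f$.

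Let $r,s$ be the endpoints of the segment of $\Gamma$ with underlying graph $\Gamma[p,q]$. By Lemma 6, its image in $\Gamma'$ has value $\langle r,p\rangle e_o\langle q,s\rangle$. Now apply (1). ∎

**Lemma 9.** *The value of a chain is unchanged by:*

(a) *identifying $p\preceq q$ when $\langle p,q\rangle$ is idempotent;*

(b) *a folding;*

(c) *identifying $p,q$ when $\langle\iota,p\rangle=\langle\iota,q\rangle$.*

*Consequently every chain has an injective quotient with the same value and at most $|M|$ vertices.*

*Proof.* Part (a) is immediate from Lemma 8.

For (b), consider distinct edges $(r,a,p)$ and $(r,a,q)$. At most one is a bridge, so we may assume there is a path from $p$ to $r$, with value $z$. Then $\langle p,q\rangle=e_pzae_q=e_pe_q$ is idempotent, and (a) applies. Edges with a common terminal vertex are treated dually.

For (c), assume $p\preceq q$ and put $h=\langle p,q\rangle$. From $\langle\iota,p\rangle h=\langle\iota,p\rangle$ we get $\langle\iota,p\rangle h^\omega=\langle\iota,q\rangle$, and Lemma 8 applies.

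For the last statement, apply (b) and (c) as long as possible. ∎

### 6.2 The membership criterion

**Theorem 10.** *For a finite aperiodic monoid $M$ with commuting idempotents, the following are equivalent:*

(i) *$M\in$* AI;

(ii) *$\operatorname{val}\Gamma=\operatorname{val}\Gamma^\flat$ for every injective chain $\Gamma$ with at most $|M|$ vertices;*

(iii) *$\operatorname{val}\Gamma=\operatorname{val}\Gamma^\flat$ for every chain $\Gamma$.*

*When these hold, the graph $R_f$ is pure for every idempotent $f$.*

*Proof.* **(i)⇒(ii).** Write $M$ as a quotient of a submonoid $N$ of an aperiodic inverse monoid of partial injections of a finite set $Q$. Lift $\varphi$ to a homomorphism $\Omega^*\to N$. This makes $Q$ a pure graph.

The definition of value and Lemma 7 apply equally to this homomorphism. The chains $\Gamma$ and $\Gamma^\flat$ have the same morphisms to $Q$, so they have the same value in $N$. The map $N\to M$ sends the zero of a submonoid to the zero of its image. Hence it preserves values of chains.

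**(ii)⇒(iii).** We proceed in three steps.

*Step 1: each $R_f$ is pure.* For $r\in R_f$, the strongly connected graph $R_f$ with endpoints $f,r$ is an injective chain with at most $|M|$ vertices. The element $f$ labels a loop at $f$, and $fm=f$ for every value $m$ of a closed path there. So $e_f=f$, and the chain has value $fr=r$. If $r,s$ have the same image in $R_f^\flat$, then (ii) gives $r=s$. Thus $R_f=R_f^\flat$.

*Step 2: if $\Theta$ is a chain and $\Theta^\flat$ is strongly connected, then $\operatorname{val}\Theta=\operatorname{val}\Theta^\flat$.* Put $s=\operatorname{val}\Theta$, and let $\Delta$ be the quotient of $\Theta$ supplied by Lemma 9. By (ii), $s=\operatorname{val}\Delta^\flat$. The graph $\Delta^\flat$ is a quotient of $\Theta^\flat$, so it is strongly connected. By Lemma 6, $s$ is regular.

Choose an idempotent $f$ with $s\in R_f$. Since $fs=s$, Lemma 7 gives a morphism $\Theta\to R_f$ with $\iota\mapsto f$. By Step 1 it factors through $\Theta^\flat$. Hence the idempotent $e=e_\iota$ of $\Theta^\flat$ satisfies $fe=f$. Since $s$ is the value of a path from $\iota$ to $\tau$ in $\Theta^\flat$, Lemma 6 gives
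$$\operatorname{val}\Theta^\flat=es=efs=fes=fs=s.$$

*Step 3: the general case.* We use induction on the number of vertices of $\Gamma$. A folding changes neither the value nor $\Gamma^\flat$. So we may assume that $\Gamma$ is injective but not pure.

Let a word $w$ over $\Omega\cup\Omega^{-1}$ have a cycle $p_0,\dots,p_{\ell-1}$ with $\ell\ge2$. Consider the closed walk labelled $w^\ell$ from $p_0$, where inverse letters traverse edges backwards. Let $\Theta$ be the smallest segment containing this walk. The walk crosses every bridge of $\Theta$.

By injectivity, the $\ell$ walks labelled $w$ from $p_0,\dots,p_{\ell-1}$ use distinct edges at each position. Their images in $\Theta^\flat$ coincide, because the $p_i$ are identified there. So every bridge of $\Theta$ is identified with another edge. By (†), $\Theta^\flat$ has no bridges, and is therefore strongly connected.

Replace $\Theta$ by $\Theta^\flat$ inside $\Gamma$. By Step 2 and (1), the value is unchanged. These identifications are forced in every pure image of $\Gamma$, so $\Gamma^\flat$ is unchanged too. The number of vertices has decreased, and induction applies.

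**(iii)⇒(i).** Ash's theorem [Ash] states that every finite semigroup with commuting idempotents divides a finite inverse semigroup. So there are a finite inverse monoid $I$, not necessarily aperiodic, and a homomorphism $\psi:\Omega^*\to I$ such that
$$\psi(u)=\psi(v)\ \Longrightarrow\ \varphi(u)=\varphi(v).\tag{2}$$

Call a graph *tight* if it is pure and every path whose label has idempotent $\psi$-image is closed. Starting from a chain $\Gamma$, repeatedly apply $\flat$ and identify the ends of such paths. This terminates in a tight quotient $\Gamma^\sharp$, through which every morphism from $\Gamma$ to a tight graph factors.

We claim that $\operatorname{val}\Gamma^\sharp=\operatorname{val}\Gamma$. The $\flat$-steps preserve the value by (iii). For the other steps, let $x$ label a path from $p$ to $q$, with $\psi(x)$ idempotent. At each vertex $r$ along the path, insert the label of a closed path of value $e_r$. Replacing these labels by powers, we may assume that their $\psi$-images are idempotent. The resulting word $\hat x$ satisfies $\psi(\hat x)\le\psi(x)$ in the natural order of $I$, so $\psi(\hat x)$ is idempotent. By (2), so is $\varphi(\hat x)=\langle p,q\rangle$. Lemma 9(a) proves the claim.

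By Ramsey's theorem, there is $n$ such that every word of length $n$ has a nonempty factor with idempotent $\psi$-image. In a tight chain, every vertex is therefore reached from $\iota$ by a path of length less than $n$. Tight chains are injective, so there are only finitely many up to isomorphism. Their disjoint union $Q$ is a finite pure graph.

For a word $u$, let $L_u$ be the chain consisting of a simple path labelled $u$. Its value is $\varphi(u)$. Suppose $u$ and $v$ act identically on $Q$. Then $v$ labels a path from $\iota$ to $\tau$ in $L_u^\sharp$. This gives an endpoint-preserving morphism $L_v^\sharp\to L_u^\sharp$, and by symmetry there is one in the other direction.

A morphism between injective chains is determined by the image of $\iota$, so these two morphisms are mutually inverse. Hence
$$\varphi(u)=\operatorname{val}L_u^\sharp=\operatorname{val}L_v^\sharp=\varphi(v).$$
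Thus $M$ is a quotient of the monoid generated by the letters acting on $Q$. Since $Q$ is pure, that monoid lies in AI. ∎

### 6.3 Complexity

**Upper bound.** Given $S$, check that $M=S^1$ is aperiodic and has commuting idempotents. Then test condition (ii) of Theorem 10.

Each chain to be tested has a description of polynomial size, and being a chain can be checked from the strong components. So these chains can be enumerated in polynomial space. Their values are computable in polynomial time, since the values of closed paths at a vertex are found by reachability among pairs (vertex, element of $M$).

Computing $\Gamma^\flat$ takes fewer than $|M|$ identifications. To decide whether two vertices lie on a cycle of some word, guess the word letter by letter, storing only the partial injection it induces. By Savitch's theorem, this test can be made in deterministic polynomial space. Hence membership in AI is in PSPACE.

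**Lower bound.** Birget, Margolis, Meakin and Weil [BMMW] proved that aperiodicity of the transition monoid of a finite inverse automaton is PSPACE-complete. Thus it is PSPACE-hard to decide whether a set $B$ of partial injections of a finite set $X$ generates an aperiodic inverse monoid $U$. We may assume $\mathrm{id}_X\in B$.

The multiplication table of $S=S(X,B)$ is computable in polynomial time. We claim that $S\in$ AI exactly when $U$ is aperiodic. The forward implication is essentially due to [HM].

Suppose $U$ is aperiodic. On $X\cup X'$, take all maps of rank at most one, together with the four copies of each element of $U$ that go from $X$ or $X'$ to $X$ or $X'$. They form an aperiodic inverse semigroup containing $S$.

Suppose $S\in$ AI, and fix $x\in X$. The action of $S^1$ on the $\mathcal R$-class of $[x,x]$ is its given action on $X\cup X'$. By Theorem 10, the graph of this action is pure. The aperiodic inverse monoid it generates contains $b'(\mathrm{id}_X')^{-1}=b$ for every $b\in B$. So $U$ is aperiodic.

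This proves Theorem D. ∎
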